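# SYMMETRY OF LIQUID BRIDGES BETWEEN BALLS VIA REFLECTION IN SPHERES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study compact embedded hypersurfaces of constant mean curvature $H$ which bound a drop outside two balls, or outside a ball and a half space, and meet these solids in constant contact angles. We prove that if $H\le 0$, then the drop is rotationally symmetric, whatever its topology, the contact angles, the radii and the dimension. For every $H>0$ this fails, even for ring-type surfaces in $\mathbf R^3$. These results answer, for drops, two questions of S.-H. Park. We also give symmetry criteria for $H>0$, and show that a spanning drop in a convex wedge or a trihedral corner is always spherical.

The symmetry proofs rest on a modification of McCuan's spherical reflection. The modified reflection preserves contact angles, and it yields the inequality between mean curvatures needed for the maximum principle with no further hypothesis on the surface.

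## 1. Introduction

Our subject is the shape of a weightless drop held between two spherical grains. By *grains* we mean two closed balls, or a closed ball and a closed half space, in $\mathbf R^{n+1}$, $n\ge2$, with disjoint interiors. They may touch. Their common axis of revolution is called the *axis*.

A *drop* is a compact region $\mathcal D$ outside the grains, bounded by parts of the grains and by a compact, connected, embedded hypersurface $\mathcal S$. The hypersurface $\mathcal S$ has constant mean curvature $H$ and meets the grains in constant angles $\gamma_1,\gamma_2\in(0,\pi)$, measured within $\mathcal D$. Our convention gives $H=1/r$ for a spherical drop of radius $r$. Thus $H\le0$ means that the pressure in the liquid does not exceed the pressure outside, as in the menisci which hold damp sand together.

Between parallel planes, Alexandrov's reflection method [1, 18] shows that every drop is rotationally symmetric. Between balls, a moving plane does not respect the contact angle condition until it contains the axis, and symmetry is customarily taken as a hypothesis; see for example [13, 17]. Our main result shows that for $H\le0$ this hypothesis is superfluous.

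**Theorem 1.** *Every drop between two grains with $H\le0$ is rotationally symmetric about the axis. In particular, in $\mathbf R^3$ its free surface is part of a catenoid if $H=0$, and part of a Delaunay surface if $H<0$.*

Park [15] asked whether a compact embedded surface of constant mean curvature meeting two spheres, or a sphere and a plane, in constant angles must be part of a surface of revolution. He proved this for ring-type (annular) surfaces of nonvanishing Gauss curvature tangent to two equal spheres, and in a similar case for a sphere and a plane. For minimal hypersurfaces on a single rotational support, see the recent work of Li and Xia [9].

Theorem 1 answers Park's questions affirmatively for drops with $H\le0$. For $H>0$ the answer is negative.

**Theorem 2.** *For every $H>0$ there are two disjoint balls in $\mathbf R^3$ and a drop between them whose free surface is of ring type, has mean curvature $H$, and is not part of any Delaunay surface or sphere. The same is true for a ball and a half space.*

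Symmetry does persist for $H>0$ under conditions on the position of the drop.

**Theorem 3.** *Let $\mathcal D$ be a drop between two grains with $H>0$.*

**(i)** *Suppose $\mathcal D$ lies in a closed ball $B$ of radius $1/H$. Suppose also, for $i=1,2$, that the $i$-th grain either lies in $B$ or is met by $\partial B$ in a contact angle at most $\gamma_i$. Then $\mathcal S$ is spherical or rotationally symmetric about the axis.*

**(ii)** *If $\mathcal D$ lies in an open half space whose boundary contains the axis, then $\mathcal S$ is spherical.*

Statement (ii) is the analogue for grains of the problem from which this work began. McCuan [11] showed that no embedded ring-type drop spans a wedge of angle $\alpha$ if $\gamma_1+\gamma_2\le\pi+\alpha$. He asked whether the topological assumption is needed, and whether non-spherical spanners exist for the other angles. Park [14] proved that ring-type spanners are spherical. Jia, Wang, Xia and Zhang [7] removed the topological assumption when $|\pi-\gamma_1-\gamma_2|\le\alpha\le\pi-|\gamma_1-\gamma_2|$, and their Heintze–Karcher inequality covers more planes under a corresponding restriction. Our method needs no such restriction.

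**Theorem 4.** *Let $W\subset\mathbf R^{n+1}$ be an intersection of half spaces with linearly independent normals. Every drop in $W$ whose free surface avoids the edges and meets the faces in constant angles $\gamma_i\in(0,\pi)$ is spherical.*

McCuan's idea was to replace Alexandrov's reflections by inversions in spheres orthogonal to the walls. An inversion preserves contact angles but changes mean curvature, and his argument requires the inequality $\hat H\le H$ for the inverted surface. He called this the *boundedness property*, and he used the topological assumption to study it.

We use instead a transformation which moves a point in a direction depending on its normal. It carries spheres of curvature $H$ to spheres of curvature $H$, and the inequality $\hat H\le H$ is automatic. Transformations of this kind are classical in Lie sphere geometry [4]; what appears to be new is their use in a reflection argument. We organize that argument with a two-point function, in the manner of Andrews [2] and Brendle [3].

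The reflection is described in §2. Theorems 1 and 3 are proved in §3, Theorem 2 in §4, and Theorem 4 in §5. The analysis of touching points is in Appendix A.

## 2. Reflection of Drops in Spheres

A *wall* is a sphere or hyperplane $\Pi_i=\{\varphi_i=0\}$, where $\varphi_i$ has Hessian $\kappa_i I$ and $|\nabla\varphi_i|^2=1+2\kappa_i\varphi_i$. The container is $W=\bigcap_i\{\varphi_i\le0\}$, and $N_i=\nabla\varphi_i$ points into the solid. For a solid ball with center $o$ and radius $L$ we have $\varphi=(L^2-|x-o|^2)/2L$ and $\kappa=-1/L$. We consider two types of container.

**(G)** The sets $\{\varphi_i\ge0\}$, $i=1,2$, are grains.

**(C)** $\varphi_i=N_i\cdot x$, with linearly independent unit vectors $N_i$.

Precisely, a drop $\mathcal D$ is the closure of a bounded, relatively open subset of $W$. Its boundary relative to $W$ is a smooth, compact, connected, embedded hypersurface $\mathcal S$ with $\mathcal S\cap\partial W=\partial\mathcal S$. Each point of $\partial\mathcal S$ lies on exactly one wall. Let $\nu$ be the unit normal pointing out of $\mathcal D$, and let $A=d\nu$. We require
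$$\operatorname{tr}A=nH\ \text{ on }\mathcal S,\qquad \nu\cdot N_i=c_i:=-\cos\gamma_i\in(-1,1)\ \text{ on }\partial\mathcal S\cap\Pi_i .$$
Write $\mathcal D'$ for the closure of $W\setminus\mathcal D$, so that $\mathcal D\cap\mathcal D'=\mathcal S$. Put $E=A-HI$. We call $\mathcal S$ *umbilic* if $E\equiv0$, that is, if it lies in a sphere or hyperplane. The index $i$ is dropped when only one wall is involved.

NOTE: In coordinates which flatten a wall, $\mathcal S$ is the graph of a smooth solution of an analytic elliptic equation with an analytic oblique boundary condition. Such solutions are analytic up to the boundary [12, §6.7], [8]. Hence $\mathcal S$ continues analytically a little beyond $\partial\mathcal S$, with the same mean curvature. It is umbilic as soon as $E$ vanishes on an open set.

Consider the functions
$$\sigma(x)=\tfrac H2|x|^2+b\cdot x+d,\qquad b\in\mathbf R^{n+1},\ d\in\mathbf R .$$
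Differentiation shows that
$$\epsilon=\epsilon(\sigma)=|\nabla\sigma|^2-2H\sigma-1,\qquad c_i(\sigma)=\nabla\sigma\cdot\nabla\varphi_i-H\varphi_i-\kappa_i\sigma \tag{1}$$
are independent of $x$. If $\epsilon=0$, then $\{\sigma=0\}$ is a sphere or hyperplane with unit normal $\nabla\sigma$ and mean curvature $H$. Where it meets $\Pi_i$, the cosine of its contact angle is $-c_i(\sigma)$.

We call $\sigma$ *adapted* if $c_i(\sigma)=c_i$ for all $i$. A *mirror* is an adapted $\sigma$ with $\epsilon>0$.

Fix a mirror. At points $X$ of $\mathcal S$, or of its continuation, where $m:=\nabla\sigma-\nu\ne0$, define
$$\tau=\frac{2\sigma(X)}{|m|^2},\qquad T(X)=X-\tau m,\qquad \hat\nu=R\nu ,$$
where $R=R(X)$ is the linear reflection in $m^\perp$. The map $T$ is our reflection. It fixes the points where $\sigma=0$.

**Lemma 5.**

**(i)** *$\nabla\sigma(TX)-\hat\nu=\epsilon m/|m|^2$ and $\sigma(TX)=-\epsilon\tau/2$.*

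**(ii)** *$dT=R(I+\tau E)$. Where $I+\tau E$ is positive definite, $T$ is an immersion with normal $\hat\nu$ and mean curvature*
$$\hat H=H-\frac{\epsilon\tau}{n|m|^2}\sum_{j=1}^n\frac{e_j^2}{1+\tau e_j}, \tag{2}$$
*where $e_j$ are the eigenvalues of $E$. In particular, $\hat H\le H$ at such a point if $\sigma(X)\ge0$.*

**(iii)** *If $X\in\partial\mathcal S\cap\Pi$, then $m\cdot N=\kappa\sigma(X)$, $TX\in\Pi$ and $N(TX)=RN(X)$. Hence $\hat\nu\cdot N(TX)=c$.*

PROOF: Since $\nabla\sigma=m+\nu$, (1) gives $|m|^2+2m\cdot\nu-2H\sigma=\epsilon$. Insert this in
$$\nabla\sigma(TX)-\hat\nu=m-H\tau m+\frac{2m\cdot\nu}{|m|^2}m,\qquad \sigma(TX)=\sigma-\tau(|m|^2+m\cdot\nu)+H\tau\sigma$$
to obtain (i).

For a tangent vector $\xi$ we have $\nabla\sigma\cdot\xi=m\cdot\xi$ and $dm(\xi)=-E\xi$. Also $d(m/|m|^2)=R\,dm/|m|^2$. These give $dT=R+\tau RE$. Differentiating the first identity in (i) gives $d\hat\nu=H\,dT+\epsilon|m|^{-2}RE$. The principal curvatures of the image are therefore
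$$H+\frac{\epsilon}{|m|^2}\,\frac{e_j}{1+\tau e_j},$$
and (2) follows because $\sum e_j=0$.

On $\partial\mathcal S\cap\Pi$, (1) gives $\nabla\sigma\cdot N=c+\kappa\sigma$, so $m\cdot N=\kappa\sigma$. Therefore $\varphi(TX)=-\tau\kappa\sigma+\kappa\tau^2|m|^2/2=0$ and $N(TX)=N-\kappa\tau m=RN$. ∎

We must next express that the reflected part of the drop stays inside the drop. Set
$$Z(X,Y)=\sigma(X)\sigma(Y)+\frac\epsilon4|X-Y|^2 .$$
By Lemma 5(i), $Z(X,TX)=0$. With $Q(X)=|\nabla\sigma(X)|^2-1=\epsilon+2H\sigma(X)$, we have
$$Z(X,X+V)=\sigma(X)^2+\sigma(X)\,\nabla\sigma(X)\cdot V+\tfrac14Q(X)|V|^2. \tag{3}$$
If $\sigma(X)>0$ and $Q(X)>0$, then $U(X)=\{Y:Z(X,Y)<0\}$ is the open ball with
$$\text{center } X-\frac{2\sigma(X)}{Q(X)}\nabla\sigma(X)\quad\text{and radius }\ \frac{2\sigma(X)}{Q(X)}. \tag{4}$$
Thus the image of a point, when no normal is specified, is a whole ball.

**Definition 6** (Inclusion Property). *The drop has the* inclusion property *for a mirror $\sigma$ if $Z(X,Y)\ge0$ whenever $X\in\mathcal D$, $\sigma(X)>0$ and $Y\in\mathcal D'$. In that case, such a pair $(X,Y)$ with $Z(X,Y)=0$ is called a* contact pair.

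The property holds vacuously if $\sigma\le0$ on $\mathcal D$. The mirrors for which it holds form a closed subset of the set of all mirrors.

**Lemma 7.** *The inclusion property implies $\nabla\sigma\cdot\nu\ge1$ on $\mathcal S\cap\{\sigma=0\}$.*

PROOF: Suppose $u=m\cdot\nu<0$ at such a point $p$. There $|m|^2=\epsilon-2u$ and $m\cdot\nabla\sigma=\epsilon-u>0$. If $p\in\partial\mathcal S$, then $m$ is tangent to the wall by Lemma 5(iii). So there is a smooth curve $\zeta$ in $W$ with $\zeta(0)=p$ and $\zeta'(0)=m$. For small $s>0$ we have $\zeta(s)\in\mathcal D$, $\sigma(\zeta(s))>0$ and $\zeta(-s)\in\mathcal D'$. But
$$Z(\zeta(s),\zeta(-s))=\big[-(\epsilon-u)^2+\epsilon(\epsilon-2u)\big]s^2+o(s^2)=-u^2s^2+o(s^2)<0 .\quad∎$$

Our reflection principle says that only an umbilic surface can stop the motion of the mirror.

**Theorem 8.** *Suppose $\mathcal S$ is not umbilic and the inclusion property holds for a mirror $\sigma$. If the container is of type* (C), *assume also that $H>0$, that no point of $\mathcal D$ lies on two walls, and that $Y\in\mathcal D$ for every contact pair $(X,Y)$. Then the inclusion property holds for all mirrors near $\sigma$.*

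The proof is given in Appendix A.

## 3. Bridges Between Two Grains

Let the container be of type (G), and place the origin on the axis $\ell$. Evaluating (1) at the center of a ball gives
$$c(\sigma)=\frac{\sigma(o)}L-\frac{HL}2 . \tag{5}$$
For a half space, $c(\sigma)=b\cdot N-H\varphi(0)$. The two conditions $c_i(\sigma)=c_i$ thus determine $d$ and the axial component of $b$, and nothing else. The adapted functions are
$$\sigma_e=\sigma_0+e\cdot x,\quad e\in\ell^\perp,\qquad\text{with }\ \epsilon(\sigma_e)=\epsilon(\sigma_0)+|e|^2 ,$$
where $\sigma_0$ is the one with $b$ parallel to $\ell$. Since $\dim\ell^\perp=n\ge2$, the set of mirrors is connected.

**Theorem 9.** *Suppose $\mathcal S$ is not umbilic, and $\sigma<0$ on $\mathcal D$ for some adapted $\sigma$ with $\epsilon(\sigma)\ge0$. Then $\mathcal D$ is symmetric in every hyperplane containing $\ell$, and hence rotationally symmetric.*

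PROOF: By increasing $|e|$ slightly we may assume that $\sigma$ is a mirror. The inclusion property holds for it. By Theorem 8 and connectedness, it holds for every mirror.

Fix a unit vector $e\perp\ell$ and a point $X$ in the interior of $\mathcal D$ with $e\cdot X>0$. Use the mirror $\sigma_{te}$ and let $t\to\infty$. By (4), the balls $U(X)$ shrink to the point $X^*=X-2(e\cdot X)e$, which is interior to $W$. These balls miss $\mathcal D'$, so $X^*\in\mathcal D$. Taking closures, and repeating the argument with $-e$, we see that $\mathcal D$ is symmetric in $e^\perp$. ∎

It remains to find a starting function $\sigma$. Call $\sigma$ a *barrier* if $\epsilon(\sigma)=0$ and $c_i(\sigma)\le c_i$ for $i=1,2$. The following form of the maximum principle is also proved in Appendix A.

**Lemma 10.** *If $\mathcal S$ is not umbilic, then $\max_{\mathcal D}\sigma\neq0$ for every barrier $\sigma$. Consequently this maximum keeps its sign along any continuous path of barriers.*

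Suppose for the moment that $H\neq0$, and let $r=1/|H|$. The functions with $\epsilon=0$ are
$$\sigma^a=\tfrac H2\big(|x-a|^2-r^2\big),\qquad a\in\mathbf R^{n+1}.$$
For a ball and for a half space respectively,
$$c(\sigma^a)-c=\frac H{2L}\big(|a-o|^2-\Lambda^2\big),\qquad c(\sigma^a)-c=-H\Big(\varphi(a)+\frac cH\Big), \tag{6}$$
where $\Lambda=(r^2+L^2+2Lc/H)^{1/2}$. Since $|c|<1$, we have $|\Lambda-r|<L$ and $|c/H|<r$.

To the $i$-th grain associate the set $K_i=\{|a-o_i|\le\Lambda_i\}$ or $K_i=\{\varphi_i(a)\ge-c_i/H\}$, as appropriate. By (6):

- if $H>0$, then $\sigma^a$ is a barrier exactly when $a\in K_1\cap K_2$;
- if $H<0$, then $\sigma^a$ is a barrier exactly when $a$ is interior to neither $K_1$ nor $K_2$;
- $\sigma^a$ is adapted exactly when $a\in\partial K_1\cap\partial K_2$.

**Lemma 11.** *If $K_1$ meets $K_2$, then $\partial K_1$ meets $\partial K_2$.*

PROOF: It suffices to see that neither set contains the other. For two balls, $|\Lambda_1-\Lambda_2|<L_1+L_2\le|o_1-o_2|$. If the second grain is a half space, the minimum of $\varphi_2$ on $K_1$ is $\varphi_2(o_1)-\Lambda_1\le-L_1-\Lambda_1<-r<-c_2/H$. ∎

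PROOF of Theorem 1: We first show that $\mathcal S$ is not umbilic. Otherwise it lies in a sphere with $\nu$ pointing toward the center, or in a hyperplane. Choose a unit vector $e\perp\ell$ orthogonal to the position vector of that center, or to the normal of that hyperplane. Choose its sign so that the maximum of $e\cdot x$ on $\mathcal D$ is positive, and let $X$ attain this maximum.

The points $X+te$, $t>0$, lie in $W$. If $X\in\mathcal S$, they also lie outside the sphere, or on the hyperplane. In every case they belong to $\mathcal D$ for small $t$, a contradiction.

By Theorem 9, it now suffices to find an adapted barrier which is negative on $\mathcal D$.

Let $H=0$. Then $|\nabla\sigma_0|$ equals $|L_1c_1-L_2c_2|/|o_1-o_2|$ for two balls, and $|c_2|$ if the second grain is a half space. Both numbers are less than $1$. So $\epsilon(\sigma_0)<0$, and some adapted $\sigma$ has $\epsilon(\sigma)=0$. By (5), the functions $\sigma-t$, $t\ge0$, are barriers. They are negative on $\mathcal D$ for large $t$, so Lemma 10 gives $\sigma<0$ on $\mathcal D$.

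Let $H<0$, and let $a$ be interior to neither $K_1$ nor $K_2$. Move $a$ to infinity along a ray leading perpendicularly away from $\ell$. The functions $\sigma^a$ remain barriers and eventually become negative on $\mathcal D$. By Lemma 10, the original $\sigma^a$ is negative on $\mathcal D$; that is, $\operatorname{dist}(a,\mathcal D)>r$.

Hence the closed ball of radius $r$ about a point $X\in\mathcal D$ lies in $K_1\cup K_2$. It cannot lie in a single $K_i$, since this would give $|X-o_i|\le\Lambda_i-r<L_i$ or $\varphi_i(X)\ge r-c_i/H>0$. As the ball is connected, $K_1$ meets $K_2$. Lemma 11 provides $a\in\partial K_1\cap\partial K_2$, and $\sigma^a$ is the required barrier. ∎

PROOF of Theorem 3: Assume that $\mathcal S$ is not spherical.

In case (i), let $a$ be the center of $B$. The hypotheses imply that $\sigma^a$ is a barrier and $\sigma^a\le0$ on $\mathcal D$. The set $K_1\cap K_2$ is convex and contains $a$. By Lemma 10, every barrier is negative on $\mathcal D$. By Lemma 11, one of them is adapted, and Theorem 9 applies.

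In case (ii), $e\cdot x<0$ on $\mathcal D$ for some $e\perp\ell$. For large $t$, $\sigma_{te}$ is a mirror which is negative on $\mathcal D$. Then $\mathcal D$ is symmetric in $e^\perp$ by Theorem 9, which is impossible. ∎

## 4. Asymmetric Ring Type Bridges

Our examples bifurcate from a nodoid. Such bifurcations are known for complete nodoids [10] and for free boundary annuli inside a ball [5]. Here we keep a piece of nodoid fixed and vary the grains.

We use the theorem of Crandall and Rabinowitz [6] in the following form. Let $\Phi(f,\psi)$ be a smooth map between Banach spaces, with a real parameter $\psi$, such that $\Phi(0,\psi)=0$. Suppose $\Phi_f(0,\psi_*)$ is Fredholm of index zero, its kernel is spanned by $f_*\neq 0$, and its range does not contain $\Phi_{f\psi}(0,\psi_*)f_*$. Then $\Phi=0$ along a curve $(tf_*+o(t),\,\psi_*+o(1))$.

PROOF of Theorem 2: By scaling, take $H=1$. In cylindrical coordinates $(r,\vartheta,z)$, let $\mathcal S$ be generated by the curve
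$$r'=-\sin\theta,\quad z'=\cos\theta,\quad \theta'=2-\frac{\cos\theta}r,\qquad (r,z,\theta)(0)=(2,0,0),$$
for $|s|\le l$, where $l$ is small. Its normal in the $(r,z)$-plane is $\nu=(\cos\theta,\sin\theta)$. Its principal curvatures $k_1=\theta'$ and $k_2=\cos\theta/r$ equal $3/2$ and $1/2$ at $s=0$.

For small $\psi>0$, let the upper grain be the ball whose boundary contains the circle $s=l$ and has $N=(-\sin\psi,\cos\psi)$ there. Let the lower grain be its image in the plane $z=0$. With all quantities evaluated at $s=l$,
$$\kappa=-\frac{\sin\psi}r,\qquad c=\sin(\theta-\psi),\qquad \sin\gamma=\cos(\theta-\psi).$$
The lowest point of the upper grain has height $z-r\tan(\psi/2)$. Hence the grains are disjoint if $\psi\le 7l/8$ and $l$ is small. The interior of $\mathcal S$ avoids them, because it has $r>r(l)$ and $|z|<z(l)$. So $\mathcal S$ bounds a drop for each such $\psi$.

We linearize the contact angle condition. Let $\mu$ be the outward conormal of $\mathcal S$. A variation with normal part $f$ which keeps the boundary on the wall has conormal part $g=-cf/\sin\gamma$. The variation of $\nu\cdot N$ is
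$$(gk_1-\partial_\mu f)\sin\gamma+\kappa f=-\sin\gamma\,(\partial_\mu f-qf),$$
where
$$q(\psi)=\frac{\kappa-ck_1}{\sin\gamma}=-\frac{\sin\theta}r-(k_1-k_2)\tan(\theta-\psi).$$
Thus $q'>0$, and $q(\lambda l)/l\to\lambda-9/4$ as $l\to0$.

The solutions of $\Delta f+|A|^2f=0$ of the form $f_j(s)\cos j\vartheta$, with $f_j$ even and $f_j(0)=1$, are given by
$$\frac{(rf_j')'}r+\Big(k_1^2+k_2^2-\frac{j^2}{r^2}\Big)f_j=0 .$$
For small $l$ we have $f_0>0$ on $[0,l]$. Sturm comparison then shows that every $f_j$ is positive there, and that $q_j=f_j'(l)/f_j(l)$ is strictly increasing in $j\ge0$. Moreover $q_2/l\to f_2''(0)=-3/2$. We may therefore fix a small $l$ and a value $\psi_*\in(l/2,7l/8)$ with $q(\psi_*)=q_2$.

For $\psi$ near $\psi_*$ choose a compactly supported vector field, depending smoothly on $\psi$, which is tangent to both walls and has normal component $1$ on $\mathcal S$. Make it equivariant under the three coordinate reflections. For small $f\in C^{2,1/2}(\mathcal S)$, let $\mathcal S_f$ be obtained by moving each point $p$ along this field for time $f(p)$. It is an embedded ring-type surface in $W$ with boundary on the walls. On functions invariant under the three reflections, define
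$$\Phi(f,\psi)=\Big(2-2H(\mathcal S_f),\ \frac{c-\nu_f\cdot N}{\sin\gamma}\Big)\in C^{0,1/2}(\mathcal S)\times C^{1,1/2}(\partial\mathcal S).$$
Then $\Phi(0,\psi)=0$, and
$$\Phi_f(0,\psi)f=(\Delta f+|A|^2f,\ \partial_\mu f-q(\psi)f)$$
is Fredholm of index zero between the invariant subspaces.

By Fourier expansion, its kernel at $\psi_*$ is spanned by $f_*=f_2(s)\cos2\vartheta$. By Green's formula, each pair $(g,h)$ in its range satisfies $\int_{\mathcal S}gf_*=\int_{\partial\mathcal S}hf_*$. The pair $\Phi_{f\psi}f_*=(0,-q'f_*)$ does not. We obtain drops with $H=1$ and $f=tf_*+o(t)$.

For small $t\ne0$ the surface $\mathcal S_f$ has no umbilic points. Its section by the symmetry plane $z=0$ is a closed line of curvature. This curve is symmetric about the origin, and its distance from the origin is $2+t\cos2\vartheta+o(t)$, so it is not a circle. On a Delaunay surface without umbilics, the closed lines of curvature are circles. Hence $\mathcal S_f$ is not part of such a surface.

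The half of $\mathcal S_f$ in $z\ge0$ meets the plane $z=0$ orthogonally. It gives the example for a ball and a half space. ∎

## 5. Spanning Drops in Wedges and Corners

PROOF of Theorem 4: After a translation, the container is of type (C). By Alexandrov's theorem we may assume $\partial\mathcal S\neq\emptyset$. Every point of $W$ on two walls belongs to a ray of such points. The ray misses $\mathcal S$ and is unbounded, so it misses $\mathcal D$.

The sets $B_i=\mathcal D\cap\Pi_i$ are therefore smooth compact domains, possibly empty. If $\eta_i$ is the outward normal of $B_i$ in $\Pi_i$, the outward conormal of $\mathcal S$ is $\mu=\sin\gamma_i\,N_i-c_i\eta_i$.

We need the standard balancing and Minkowski formulas (compare [7]). From $\Delta X=-nH\nu$ and the divergence theorem,
$$\sum_i\sin\gamma_i\,|\partial B_i|\,N_i=\int_{\partial\mathcal S}\mu=nH\sum_i|B_i|\,N_i .$$
Hence $\sin\gamma_i\,|\partial B_i|=nH|B_i|$ for each $i$, and so $H>0$. Scale so that $H=1$. Choose $a$ with $a\cdot N_i=-c_i$ for all $i$, and put $u=(X-a)\cdot\nu-1$. Then
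$$-n\int_{\mathcal S}u=\int_{\partial\mathcal S}(X-a)\cdot\mu=\sum_i c_i\big(\sin\gamma_i\,|\partial B_i|-n|B_i|\big)=0. \tag{7}$$

Suppose $\mathcal S$ is not umbilic. For each $\epsilon>0$ the function $\frac12(|x-a|^2-1-\epsilon)$ is a mirror, and the inclusion property holds for large $\epsilon$. Let $\epsilon_1\ge0$ be the least number such that it holds for all $\epsilon>\epsilon_1$.

Assume $\epsilon_1>0$. The property then holds at $\epsilon_1$; let $(X,Y)$ be a contact pair there. Write $Q=|X-a|^2-1>\epsilon_1$. By (4), for $\epsilon=\lambda Q$ with $0<\lambda<1$, the ball $U(X)$ has center $X+(1-\lambda)(a-X)$ and radius $1-\lambda$. These balls are homothetic about $X$. Hence each point $Y'$ of the open segment from $X$ to $Y$ lies on $\partial U(X)$ for some $\epsilon\in(\epsilon_1,Q)$.

By convexity, $Y'\in W$, and $Y'$ lies only on walls containing $X$, so on at most one wall. If $Y'\in\mathcal D'$, then $(X,Y')$ is a contact pair for this $\epsilon$, and $Y'\in\mathcal S$ by Lemma 14 below. Thus $Y'\in\mathcal D$ in any case, and so $Y\in\mathcal D$. Theorem 8 now contradicts the choice of $\epsilon_1$.

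Therefore $\epsilon_1=0$. Letting $\epsilon\to0$ in the inclusion property, with $X,Y\in\mathcal S$, shows that $|X-a|^2-1$ does not change sign on $\mathcal S$. If it is everywhere nonpositive, then $u\le0$. Otherwise it is positive on a dense set, by analyticity. Each point of that set lies on the zero set of a mirror, so $u\ge0$ by Lemma 7.

In both cases (7) gives $u\equiv0$. The identity $\Delta u=n-|A|^2(u+1)$ then yields $|E|^2=|A|^2-n=0$, a contradiction. ∎

## Appendix A. The Points of Contact

We begin with first and second order comparison lemmas. Call a point of $W$ *ordinary* if it lies on at most one wall or if the container is of type (G).

**Lemma 12.** *Let $p$ be ordinary, and let $f$ be smooth near $p$ with $|\nabla f(p)|=1$. Suppose that either*

**(a)** *$f|_{\mathcal D}$ has a local maximum at $p$, and $\nabla f(p)\cdot N_i\le c_i$ for each wall through $p$; or*

**(b)** *$f|_{\mathcal D'}$ has a local minimum at $p$, and $\nabla f(p)\cdot N_i\ge c_i$ for each wall through $p$.*

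*Then $p\in\mathcal S$ and $\nabla f(p)=\nu(p)$.*

PROOF: Consider (a). If $p$ lies on two walls, it is the point where the grains touch, and $p\notin\mathcal S$. The common tangent hyperplane of the grains lies in $\mathcal D$ near $p$. So $\nabla f$ equals $N_1$ or $N_2=-N_1$, contrary to $c_i<1$.

Otherwise $\nabla f=\alpha\nu+\beta N$ with $\alpha,\beta\ge0$. Here the first term is absent if $p\notin\mathcal S$, and the second is absent if $p$ is on no wall. If $\beta>0$, the unit vector $\nabla f$ equals $N$ or lies strictly between $\nu$ and $N$ on the shorter great circle arc. Then $\nabla f\cdot N>c$, which is excluded. So $\beta=0$, and the conclusion follows.

Case (b) is the same argument with $\mathcal D',-f,-\nu,-c_i$ in place of $\mathcal D,f,\nu,c_i$. ∎

For analytic surfaces, the next lemma does the work of the strong maximum principle, the Hopf boundary point lemma and Serrin's corner lemma [16].

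**Lemma 13.** *Let $v,\hat v$ be analytic near $0\in\mathbf R^n$ and vanish there together with their gradients. Let $H,\hat H$ be the mean curvatures of their graphs for the upward normal, and put $w=v-\hat v$. Let $\mathcal C=\{x_1>0,\dots,x_j>0\}$, where $j\in\{0,1,2\}$.*

*Suppose that for each $x\in\mathcal C$ we have $w\ge0$ and $\hat H\le H$ at $tx$ for all small $t>0$. Then either $w\equiv0$, or $j=2$ and the quadratic part $P$ of $w$ is nonzero and satisfies $P\ge0$, $\Delta P\le0$ on $\mathcal C$.*

PROOF: If $w\not\equiv0$, let $P$ be its lowest nonzero homogeneous part, of degree $k\ge2$. Since $nH=-\operatorname{div}\big(\nabla v/\sqrt{1+|\nabla v|^2}\big)$, we have $n(H-\hat H)=-\Delta P+O(|x|^{k-1})$. Hence $P\ge0$ and $\Delta P\le0$ on $\mathcal C$.

The function $\Psi=x_1\cdots x_j$ (equal to $1$ if $j=0$) is harmonic and positive in $\mathcal C$. It vanishes on $\partial\mathcal C$, where its outward derivative is nonpositive. Green's formula gives
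$$0\ge\int_{\mathcal C\cap\{|x|<1\}}\Psi\,\Delta P\ \ge\ (k-j)\int_{\mathcal C\cap\{|x|=1\}}\Psi P .$$
The last integral is positive. Thus $k\le j$, and so $k=j=2$. ∎

PROOF of Lemma 10: Suppose $\max_{\mathcal D}\sigma=\sigma(p)=0$. By (1), Lemma 12(a) applies to $\sigma$. So $\mathcal S$ is tangent to $\{\sigma=0\}$ at $p$, with the same normal, and lies below it. Apply Lemma 13 with $j=0$ at an interior point, or $j=1$ at a boundary point. The two surfaces coincide near $p$, so $\mathcal S$ is umbilic. ∎

From now on the inclusion property holds for a mirror $\sigma$. For a contact pair $(X,Y)$, write $F=\sigma(X)$, $G=-\sigma(Y)$ and $V=Y-X$. Then $F,G>0$ and $\epsilon|V|^2=4FG$. Define
$$\mathbf n_X=-\frac{\nabla_XZ}{G}=\nabla\sigma(X)+\frac{\epsilon V}{2G},\qquad \mathbf n_Y=\frac{\nabla_YZ}{F}=\nabla\sigma(Y)+\frac{\epsilon V}{2F}.$$

**Lemma 14.** *If $X$ is ordinary, then $X\in\mathcal S$ and $\nu(X)=\mathbf n_X$. If $Y$ is ordinary, then $Y\in\mathcal S$ and $\nu(Y)=\mathbf n_Y$. If both are ordinary, they lie on the same walls.*

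PROOF: Since $\sigma$ is quadratic,
$$\nabla\sigma(X)\cdot V=-F-G-\tfrac H2|V|^2,\qquad \nabla\sigma(Y)\cdot V=-F-G+\tfrac H2|V|^2 .$$
Together with (1) and $\epsilon|V|^2=4FG$, this gives $|\mathbf n_X|=|\mathbf n_Y|=1$.

If $X\in\Pi$, then $\nabla\sigma(X)\cdot N=c+\kappa F$ and $V\cdot N=\varphi(Y)-\kappa|V|^2/2$. If $Y\in\Pi$, then $\nabla\sigma(Y)\cdot N=c-\kappa G$ and $V\cdot N=\kappa|V|^2/2-\varphi(X)$. In the respective cases,
$$\mathbf n_X\cdot N(X)=c+\frac{\epsilon\varphi(Y)}{2G}\le c,\qquad \mathbf n_Y\cdot N(Y)=c-\frac{\epsilon\varphi(X)}{2F}\ge c. \tag{8}$$
Apply Lemma 12 to $-Z(\cdot,Y)/G$ and to $Z(X,\cdot)/F$. The last assertion follows because the contact angle condition forces equality in (8). ∎

**Lemma 15.** *If $X$ and $Y$ are both ordinary, then $Y=TX$, $\nu(Y)=\hat\nu$, and $E=0$ at $X$.*

PROOF: From $\nu(X)=\mathbf n_X$ we get $m=-\epsilon V/2G$ and $|m|^2=\epsilon F/G$. So $V=-\tau m$, which says that $Y=TX$. Also $\mathbf n_Y=\nabla\sigma(Y)-\epsilon m/|m|^2=\hat\nu$ by Lemma 5(i).

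Let $\xi$ be a unit tangent vector at $X$, with $\xi\cdot N<0$ if $X\in\partial\mathcal S$. Then $\eta=R\xi$ is tangent at $Y$. In the boundary case $\eta\cdot N(Y)<0$ by Lemma 5(iii). We have $\nabla\sigma(X)\cdot\xi=m\cdot\xi$ and $\nabla\sigma(Y)\cdot\eta=-\epsilon\, m\cdot\xi/|m|^2$. The mixed second derivative of $Z$ in these directions is therefore
$$-\epsilon\frac{(m\cdot\xi)^2}{|m|^2}-\frac\epsilon2\,\xi\cdot R\xi=-\frac\epsilon2 .$$
The Hessians of $Z$ in $X$ and in $Y$ are $(\epsilon/2-HG)I$ and $(\epsilon/2+HF)I$.

Move $X$ and $Y$ along geodesics of $\mathcal S$ with velocities $t\xi$ and $\eta$, where $t>0$. Then $Z$ stays nonnegative and vanishes to first order. Its second derivative gives
$$\frac\epsilon2(1-t)^2+Gt^2\,E_X\xi\cdot\xi-F\,E_Y\eta\cdot\eta\ \ge\ 0. \tag{9}$$
By evenness and continuity, (9) holds for all unit tangent vectors $\xi$.

At $t=1$ the left side of (9) is a nonnegative quadratic form in $\xi$ with trace zero, so it vanishes. For each $\xi$, the left side thus has a minimum at $t=1$. Its derivative there is $2G\,E_X\xi\cdot\xi$. Hence $E_X=0$. ∎

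PROOF of Theorem 8: Suppose there are mirrors $\sigma_k\to\sigma$ and points $X_k\in\mathcal D$, $Y_k\in\mathcal D'$ with $\sigma_k(X_k)>0$ and $Z_k(X_k,Y_k)<0$. Then $\sigma_k(Y_k)<0$. We may assume $X_k\to X$, where $\sigma(X)\ge0$.

STEP 1. *The points $Y_k$ are bounded.* By (3), it suffices to show that $Q(X)>0$. This is clear if $H\ge0$ or $\sigma(X)=0$. In the remaining case $H<0$, $\sigma(X)>0$, and the container is of type (G).

If $Q(X)<0$, then $Z(X,Y)\to-\infty$ as $|Y|\to\infty$. This contradicts the inclusion property, since $\mathcal D'$ is unbounded.

If $Q(X)=0$, then $|\nabla\sigma(X)|=1$. The same contradiction arises along any ray from $X$ which eventually lies in $W$ and whose direction $e$ satisfies $e\cdot\nabla\sigma(X)<0$. For two balls, every ray eventually lies in $W$. If one grain is a half space, then $\nabla\sigma(X)\cdot N=c+H\varphi(X)\ge c>-1$, and we may take $e=-\nabla\sigma(X)-N$.

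STEP 2. *The limiting pair.* We may now assume $Y_k\to Y\in\mathcal D'$. There are two cases.

**T1:** $X\ne Y$. Since $Z(X,Y)\le0$, we have $\sigma(X)>0$, and $(X,Y)$ is a contact pair. Both points are ordinary by the hypotheses of the theorem. Lemmas 14 and 15 apply, and Lemma 5(ii) gives $dT=R$ at $X$.

**T2:** $X=Y$. Then $X\in\mathcal S$ and $\sigma(X)=0$. Let $\omega$ be a limit of the directions of $Y_k-X_k$. Because $X_k\in\mathcal D$ and $Y_k\in\mathcal D'$, we have $\omega\cdot\nu\ge0$. Also
$$\epsilon_k|Y_k-X_k|^2<-4\sigma_k(X_k)\sigma_k(Y_k)\le\big(\sigma_k(X_k)-\sigma_k(Y_k)\big)^2 ,$$
so $-\nabla\sigma\cdot\omega\ge\sqrt\epsilon$. By Lemma 7, $g=\nabla\sigma\cdot\nu\ge1$. Splitting $\nabla\sigma$ into normal and tangential parts gives
$$\sqrt\epsilon\le-\nabla\sigma\cdot\omega\le\sqrt{1+\epsilon-g^2}.$$
Hence $g=1$, and $m$ is a nonzero tangent vector of $\mathcal S$. Here $\tau=0$, so $TX=X$, $\hat\nu=\nu$ and $dT=R$.

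STEP 3. *Comparison.* In both cases $T$ maps a neighborhood of $X$ in the continued surface onto an analytic hypersurface $\hat{\mathcal S}$. It passes through $Y$ with normal $\nu(Y)$. Write $\mathcal S$ and $\hat{\mathcal S}$ as graphs of $v$ and $\hat v$ over the tangent space at $Y$, with $\nu(Y)$ upward.

Let $\mathcal C$ be the cone of tangent vectors $\eta$ subject to the following conditions, as far as they apply:
$$\eta\cdot m<0\ \text{ in case T2},\qquad \eta\cdot N(Y)<0\ \text{ if }Y\in\partial\mathcal S .$$
When both apply, $m\cdot N=0$ by Lemma 5(iii). So $\mathcal C$ has the form required in Lemma 13.

For $\eta\in\mathcal C$ and small $t>0$, the point of $\hat{\mathcal S}$ over $t\eta$ is $Y_t=TX_t$, where $X_t=X+tR\eta+O(t^2)$. By the choice of $\mathcal C$ and Lemma 5(iii), $X_t\in\mathcal S$, $\sigma(X_t)>0$, and $Y_t$ is interior to $W$.

Now $Z(X_t,Y_t)=0$, so $Y_t$ lies on the boundary of the ball $U(X_t)$. That ball misses $\mathcal D'$. Hence $Y_t\in\mathcal D$, which means $w=v-\hat v\ge0$ at $t\eta$. Also $\hat H\le H$ there by (2). Thus Lemma 13 applies.

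Suppose its second alternative holds. We are then in case T2 at a boundary point, with the $x_1$-axis along $-m$ and the $x_2$-axis along the inward conormal. Since $T$ fixes the points where $\sigma=0$, the function $w$ vanishes on a hypersurface tangent to $\{x_1=0\}$. So $P$ is divisible by $x_1$. The condition $P\ge0$ on $\mathcal C$ forces $P=\alpha x_1^2+\beta x_1x_2$ with $\alpha\ge0$, and $\Delta P\le0$ gives $\alpha=0$.

By Lemma 5(iii), both $\mathcal S$ and $\hat{\mathcal S}$ meet the wall in a constant angle. Differentiating $\nu\cdot N=c$ in a direction $\xi$ tangent to the contact set gives $A\xi\cdot N=0$. The same holds for $\hat{\mathcal S}$. Taking $\xi$ along the $x_1$-axis, we find $v_{12}(0)=\hat v_{12}(0)=0$. Thus $\beta=0$ and $P=0$, a contradiction.

Therefore $w\equiv0$, and $\hat H\equiv H$. By (2), $\sigma E=0$ near $X$. Either $\sigma(X)>0$, or the tangential gradient of $\sigma$ at $X$ is $m\neq0$. So $E$ vanishes on an open set and $\mathcal S$ is umbilic, contrary to hypothesis. ∎

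## References

[1] A. D. Alexandrov, *A characteristic property of spheres*, Ann. Mat. Pura Appl. 58 (1962), 303–315.

[2] B. Andrews, *Noncollapsing in mean-convex mean curvature flow*, Geom. Topol. 16 (2012), 1413–1418.

[3] S. Brendle, *Embedded minimal tori in $S^3$ and the Lawson conjecture*, Acta Math. 211 (2013), 177–190.

[4] T. E. Cecil, *Lie Sphere Geometry*, 2nd ed., Springer, 2008.

[5] A. Cerezo, I. Fernández and P. Mira, *Annular solutions to the partitioning problem in a ball*, arXiv:2212.07986.

[6] M. G. Crandall and P. H. Rabinowitz, *Bifurcation from simple eigenvalues*, J. Funct. Anal. 8 (1971), 321–340.

[7] X. Jia, G. Wang, C. Xia and X. Zhang, *Heintze–Karcher inequality and capillary hypersurfaces in a wedge*, arXiv:2209.13839.

[8] D. Kinderlehrer, L. Nirenberg and J. Spruck, *Regularity in elliptic free boundary problems I*, J. Analyse Math. 34 (1978), 86–119.

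[9] C. Li and C. Xia, *Alexandrov-type rigidity for minimal capillary hypersurfaces on rotational supports*, arXiv:2609.10318.

[10] R. Mazzeo and F. Pacard, *Bifurcating nodoids*, Contemp. Math. 314 (2002), 169–186.

[11] J. McCuan, *Symmetry via spherical reflection and spanning drops in a wedge*, Pacific J. Math. 180 (1997), 291–323.

[12] C. B. Morrey, *Multiple Integrals in the Calculus of Variations*, Springer, 1966.

[13] F. M. Orr, L. E. Scriven and A. P. Rivas, *Pendular rings between solids: meniscus properties and capillary force*, J. Fluid Mech. 67 (1975), 723–742.

[14] S.-H. Park, *Every ring type spanner in a wedge is spherical*, Math. Ann. 332 (2005), 475–482.

[15] S.-H. Park, *A constant mean curvature annulus tangent to two identical spheres is Delauney*, Pacific J. Math. 251 (2011), 197–206; see Questions 2 and 3 in arXiv:1002.0438.

[16] J. Serrin, *A symmetry problem in potential theory*, Arch. Rational Mech. Anal. 43 (1971), 304–318.

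[17] T. I. Vogel, *Convex, rotationally symmetric liquid bridges between spheres*, Pacific J. Math. 224 (2006), 367–377.

[18] H. C. Wente, *The symmetry of sessile and pendent drops*, Pacific J. Math. 88 (1980), 387–397.
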